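\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{M\bar{\otimes}M^{o}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE CONNES--SHLYAKHTENKO INEQUALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

This note gives a short proof of the theorem of Connes and Shlyakhtenko that links $L^{2}$-homology to free entropy dimension. To self-adjoint generators $X=(X_{1},\ldots,X_{n})$ of a tracial von Neumann algebra $M$ they attach a number $\Delta(X)$, the codimension of a space of Hochschild $1$-cycles, and they prove \cite[Theorem 4.4]{CS} that
\[
\Delta(X)\geq\delta^{\star}(X).
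\]
Here $\delta^{\star}$ is the free entropy dimension defined through the free Fisher information of a semicircular perturbation $X+\sqrt{\eps}\,S$. This inequality is the source of their bounds on free entropy dimension by $L^{2}$-Betti numbers. It also enters the computation of non-microstates free entropy dimension for groups \cite{MS}, the absence of atoms for polynomials \cite{ChS}, and the realization of the free field by affiliated operators \cite{MSY}.

The original proof builds a dual system for $X+\sqrt{\eps}\,S$ out of creation operators on a Fock space. It pairs this system with a matrix of cycles, approximates the cycles in trace norm, evaluates the pairing by means of the Tomita conjugation and a Fock space computation, and ends with a variational formula for dimension. Charlesworth and Shlyakhtenko \cite[\S2.2]{ChS} observed that the same proof applies to trace-class cycles.

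The work closest to ours is Shlyakhtenko's treatment of polynomial relations \cite[Lemma 2.1 and Remark 2.2]{Sh1}. If $F(X)=0$, Taylor's formula shows that the derivative of $F$ at $X$ in the direction $S$ lies almost in $W^{*}(X+\sqrt{\eps}\,S)$, and this bounds the Fisher information from below. The same device is used in \cite{Sh2}. It reaches only those cycles that come from polynomial relations, and these do not suffice for the theorem. For instance, a single variable with infinite spectrum satisfies no polynomial relation, yet each of its eigenprojections $p$ gives a cycle $p\otimes p^{o}$.

We follow the strategy of \cite{Sh1}, but replace Taylor's formula by an exact identity that holds for every cycle. The identity, (\ref{eq:key}) below, expresses the fact that the conditional expectation onto $W^{*}(X+\sqrt{\eps}\,S)$ commutes with multiplication by $X_{i}+\sqrt{\eps}\,S_{i}$. To our knowledge this step is new. Once it is made, the theorem follows by expanding the square of a norm, and none of the dual system, the Fock space, the Tomita conjugation or the variational formula is needed. The proof occupies Section \ref{sec:proof}, and it gives a formula for the difference $\Delta-\delta^{\star}$. Section \ref{sec:cons} recovers the consequences for the other entropy dimensions and for groups, and the Appendix covers trace-class cycles.

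\subsection{Notation.}

Throughout, $X_{1},\ldots,X_{n}$ are self-adjoint and generate a von Neumann algebra $M$ with a faithful normal tracial state $\tau$. We take a free family $S=(S_{1},\ldots,S_{n})$ of semicircular variables of mean $0$ and variance $1$, free from $M$; thus $\Vert S_{i}\Vert=2$. For $\eps>0$ we put
\[
N=W^{*}(X,S),\qquad X^{\eps}=X+\sqrt{\eps}\,S,\qquad M_{\eps}=W^{*}(X^{\eps}).
\]
The trace-preserving conditional expectation of $N$ onto $M_{\eps}$ is denoted by $E_{\eps}$. It extends to the orthogonal projection of $L^{2}(N)$ onto $L^{2}(M_{\eps})$. We write $M^{o}$ for the opposite algebra, $\otimes$ for the algebraic tensor product, and $\bar{\otimes}$ for the von Neumann tensor product.

\section{Definition of $\Delta$ and $\delta^{\star}$.}

\subsection{Cycles.}

Let $T=(T_{1},\ldots,T_{n})\in(M\otimes M^{o})^{n}$, and write $T_{i}=\sum_{k}a_{ik}\otimes b_{ik}^{o}$. We call $T$ a \emph{cycle} if $\sum_{i}T_{i}\,(X_{i}\otimes1-1\otimes X_{i}^{o})=0$, that is, if
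\begin{equation}\label{eq:cycle}
\sum_{i,k}\bigl(a_{ik}X_{i}\otimes b_{ik}^{o}-a_{ik}\otimes(X_{i}b_{ik})^{o}\bigr)=0.
\end{equation}
The closure $K$ of the space of cycles in $L^{2}(\MM)^{n}$ is a left $\MM$-module. By the definitions of $\Delta$ and of the Murray--von Neumann dimension,
\begin{equation}\label{eq:Delta}
\Delta(X)=n-\dim_{\MM}K=n-\sum_{i}\Vert P_{K}e_{i}\Vert_{2}^{2}.
\end{equation}
Here $P_{K}$ is the orthogonal projection onto $K$, and $e_{i}$ has $1\otimes1$ in position $i$ and $0$ elsewhere.

\subsection{Free entropy dimension.}

Let $\Phi^{*}$ denote free Fisher information. Voiculescu showed that the conjugate variables of $X^{\eps}$ are $\eps^{-1/2}E_{\eps}(S_{i})$ \cite[Corollary 3.9]{V5}, and $\Phi^{*}(X^{\eps})$ is the sum of their squared $L^{2}$-norms. So the definition of $\delta^{\star}$ reads, as in \cite[\S4.1]{CS},
\begin{equation}\label{eq:delta}
\delta^{\star}(X)=n-\liminf_{\eps\to0}\eps\,\Phi^{*}(X^{\eps})=n-\liminf_{\eps\to0}\sum_{i}\Vert E_{\eps}(S_{i})\Vert_{2}^{2}.
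\end{equation}

\section{Proof of the inequality.}\label{sec:proof}

For $T\in(M\otimes M^{o})^{n}$ as above, put
\[
T\#S=\sum_{i,k}a_{ik}S_{i}b_{ik}\in N.
\]
For $x,y\in M$, centering $x$ and $y$ and using freeness gives $\tau(S_{j}xS_{i}y)=\delta_{ij}\tau(x)\tau(y)$. This is the standard fact that $T\mapsto T\#S$ extends to an isometry of $L^{2}(\MM)^{n}$ into $L^{2}(N)$. The isometry sends $e_{i}$ to $S_{i}$, and we denote the image of $K$ by $K\#S$.

\begin{lem}\label{lem:main}
If $\eta\in K\#S$, then $\Vert\eta-E_{\eps}(\eta)\Vert_{2}\to0$ as $\eps\to0$.
\end{lem}

\begin{proof}
The vectors with this property form a closed subspace of $L^{2}(N)$, because the $E_{\eps}$ are contractions. This subspace contains $p(X)$ for every polynomial $p$, since $p(X^{\eps})\in M_{\eps}$ tends to $p(X)$ in norm. Hence it contains $L^{2}(M)$. We must show that it contains $T\#S$ for every cycle $T$.

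Write $E=E_{\eps}$. Applying the linear map $a\otimes b^{o}\mapsto aE(b)$ to (\ref{eq:cycle}) gives
\[
\sum_{i,k}a_{ik}\bigl(X_{i}E(b_{ik})-E(X_{i}b_{ik})\bigr)=0.
\]
If $X_{i}$ is replaced by $X_{i}+\sqrt{\eps}\,S_{i}$, which lies in $M_{\eps}$, the sum is again zero, this time term by term. Subtracting and dividing by $\sqrt{\eps}$, we get
\begin{equation}\label{eq:key}
\sum_{i,k}a_{ik}\,S_{i}\,E(b_{ik})=\sum_{i,k}a_{ik}\,E(S_{i}b_{ik}).
\end{equation}
Therefore the element $y_{\eps}=\sum_{i,k}E(a_{ik})E(S_{i}b_{ik})$ of $M_{\eps}$ satisfies
\begin{equation}\label{eq:error}
T\#S-y_{\eps}=\sum_{i,k}a_{ik}S_{i}\bigl(b_{ik}-E(b_{ik})\bigr)+\sum_{i,k}\bigl(a_{ik}-E(a_{ik})\bigr)E(S_{i}b_{ik}).
\end{equation}
The differences in parentheses tend to $0$ in $L^{2}$ by the first paragraph, and the other factors are bounded in operator norm independently of $\eps$. So the $L^{2}$-distance from $T\#S$ to $M_{\eps}$ tends to $0$.
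\end{proof}

\begin{thm}\label{thm:main}
One has $\Delta(X)\geq\delta^{\star}(X)$. More precisely, if $\eta_{i}$ is the orthogonal projection of $S_{i}$ onto $K\#S$, then
\[
\Delta(X)-\delta^{\star}(X)=\liminf_{\eps\to0}\sum_{i}\Vert E_{\eps}(S_{i})-\eta_{i}\Vert_{2}^{2}.
\]
\end{thm}

\begin{proof}
By the isometry and (\ref{eq:Delta}), $\sum_{i}\Vert\eta_{i}\Vert_{2}^{2}=n-\Delta(X)$. By Lemma \ref{lem:main},
\begin{equation}\label{eq:pair}
\langle E_{\eps}(S_{i}),\eta_{i}\rangle=\langle S_{i},E_{\eps}(\eta_{i})\rangle\longrightarrow\langle S_{i},\eta_{i}\rangle=\Vert\eta_{i}\Vert_{2}^{2}.
\end{equation}
Expanding the square therefore gives
\[
\sum_{i}\Vert E_{\eps}(S_{i})-\eta_{i}\Vert_{2}^{2}=\sum_{i}\Vert E_{\eps}(S_{i})\Vert_{2}^{2}-\bigl(n-\Delta(X)\bigr)+o(1).
\]
Now take the lower limit and use (\ref{eq:delta}).
\end{proof}

\begin{rem}
Thus $\Delta(X)=\delta^{\star}(X)$ exactly when, along some sequence $\eps\to0$, each $E_{\eps}(S_{i})$ tends to $\eta_{i}$ in $L^{2}$. This is the leading term of an expansion of the conjugate variables proposed in \cite[Remark 2.3]{Sh1}. We do not decide whether it always holds.
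\end{rem}

\section{Some consequences.}\label{sec:cons}

Both corollaries below are from \cite{CS}, and the deductions follow the ones given there. We include them so that no result of that paper has to be quoted.

\subsection{The other free entropy dimensions.}

The non-microstates free entropy dimension is
\[
\delta^{*}(X)=n+\limsup_{\eps\to0}\frac{\chi^{*}(X^{\eps})}{|\log\sqrt{\eps}|}.
\]
The dimensions $\delta$ and $\delta_{0}$ are defined in the same way from the microstates entropies $\chi(X^{\eps})$ and $\chi(X^{\eps}:S)$.

\begin{cor}
$\Delta(X)\geq\delta^{\star}(X)\geq\delta^{*}(X)\geq\delta(X)\geq\delta_{0}(X)$.
\end{cor}

\begin{proof}
The first inequality is Theorem \ref{thm:main}. The integral that defines $\chi^{*}$ \cite[\S7]{V5} gives, for $\eps<1$,
\[
\chi^{*}(X^{\eps})=\chi^{*}(X^{1})-\frac{1}{2}\int_{\eps}^{1}\Phi^{*}(X^{t})\,dt,
\]
where $\chi^{*}(X^{1})$ is finite. Since $\Phi^{*}(X^{t})\geq(n-\delta^{\star}(X)-o(1))/t$ as $t\to0$, the second inequality follows. The third follows from the theorem of Biane, Capitaine and Guionnet \cite{BCG} that $\chi\leq\chi^{*}$ for every bounded self-adjoint tuple. The last holds because $\chi(X^{\eps}:S)\leq\chi(X^{\eps})$ by definition.
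\end{proof}

\subsection{Groups.}

\begin{cor}
Let $\gamma_{1},\ldots,\gamma_{m}$ generate a group $\Gamma$, and let $X$ consist of the $n=2m$ real and imaginary parts of these elements in $M=L(\Gamma)$. Then
\[
\delta^{\star}(X)\leq\Delta(X)\leq\beta_{1}^{(2)}(\Gamma)-\beta_{0}^{(2)}(\Gamma)+1.
\]
\end{cor}

\begin{proof}
Only the second inequality remains to be proved. Definition (\ref{eq:Delta}) makes sense for non-self-adjoint tuples, and an invertible linear change of variables multiplies $K$ on the right by an invertible scalar matrix. So we may compute $\Delta$ from the list $g_{1},\ldots,g_{n}$ of the $\gamma_{j}^{\pm1}$.

The map $d:(\mathbb{C}\Gamma)^{n}\to\mathbb{C}\Gamma$, $d(c)=\sum_{i}c_{i}(g_{i}-1)$, begins a free resolution of the trivial module. Let $d^{(2)}$ be its extension to $\ell^{2}(\Gamma)^{n}$. Computing Betti numbers from this resolution \cite[Chapter 6]{L}, with dimensions over $L(\Gamma)$, gives
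\[
\dim\ker d^{(2)}=n-1+\beta_{0}^{(2)}(\Gamma),\qquad
\beta_{1}^{(2)}(\Gamma)=\dim\ker d^{(2)}-\dim\overline{\ker d}.
\]
It is thus enough to show that $\dim_{\MM}K\geq\dim\overline{\ker d}$.

The right-hand side is the non-normalized trace of $q\in M_{n}(L(\Gamma))$, the supremum of the right supports of the rows $c\in\ker d$. The map $\theta(g)=g\otimes(g^{-1})^{o}$ extends to a normal trace-preserving embedding of $L(\Gamma)$ in $\MM$. Let $D$ be the diagonal unitary matrix with entries $1\otimes g_{i}^{o}$. Since
\[
(1\otimes g^{o})^{-1}(g\otimes1-1\otimes g^{o})=\theta(g-1),
\]
the row $\theta(c)D^{-1}$ is a cycle for every $c\in\ker d$. The closed module $KD$ therefore contains all these rows $\theta(c)$, and so it contains $L^{2}(\MM)^{n}\theta(q)$. It has the same dimension as $K$, and $\theta(q)$ has the same trace as $q$.
\end{proof}

\section{Appendix: Finite-rank and trace-class cycles.}

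In \cite{CS}, $\Delta$ is also written in terms of finite-rank operators on $L^{2}(M)$. This amounts to allowing $a_{ik},b_{ik}\in L^{2}(M)$ in (\ref{eq:cycle}). The trace-class cycles of \cite{ChS} allow, in addition, infinite sums with $\sum_{i,k}\Vert a_{ik}\Vert_{2}\Vert b_{ik}\Vert_{2}<\infty$, equation (\ref{eq:cycle}) being read in the projective tensor product of $L^{2}(M)$ and $L^{2}(M^{o})$. Theorem \ref{thm:main} holds with $K$ the closure of either space of cycles, as we now check.

The map $(a,b)\mapsto aE_{\eps}(b)$ is bounded from $L^{2}(M)\times L^{2}(M)$ to $L^{1}(N)$. So (\ref{eq:key}) and (\ref{eq:error}) hold in $L^{1}(N)$, with $y_{\eps}\in L^{1}(M_{\eps})$, and
\[
\Vert T\#S-y_{\eps}\Vert_{1}\leq2\sum_{i,k}\bigl(\Vert a_{ik}\Vert_{2}\Vert b_{ik}-E_{\eps}(b_{ik})\Vert_{2}+\Vert a_{ik}-E_{\eps}(a_{ik})\Vert_{2}\Vert b_{ik}\Vert_{2}\bigr).
\]
This tends to $0$ by dominated convergence. The element $S_{i}-E_{\eps}(S_{i})$ has operator norm at most $4$ and annihilates $L^{1}(M_{\eps})$ under the trace pairing. Hence $\langle S_{i}-E_{\eps}(S_{i}),\eta\rangle\to0$ for $\eta=T\#S$, and by density for all $\eta\in K\#S$. This gives the limit in (\ref{eq:pair}), which is the only place where Lemma \ref{lem:main} was used.

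\end{document}
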